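\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prb}{\mathbf{P}}
\newcommand{\Mean}{\mathbf{E}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\one}{\mathbf{1}}

\title[Large deviations via a tagged particle]{Large deviations for weakly
interacting processes\\ via conditioning and a tagged particle}
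\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Budhiraja, Dupuis and Fischer on large
deviations of the empirical measure of weakly interacting It\^o processes. The
coefficients are only assumed continuous, and the diffusion matrix may be
degenerate and measure dependent. We condition the particle system so that its
empirical measure becomes asymptotically deterministic, and then pass to the
limit in the equation of a single particle. This one step yields both large
deviation bounds. The proof uses no variational representation, no compactness
of relaxed controls and no martingale problem. It works under a weaker
uniqueness assumption than the original one and also covers equations with
delay.
\end{abstract}

\maketitle

\section{Introduction}

In a weakly interacting system, each of $N$ particles solves a stochastic
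differential equation whose coefficients depend on the other particles through
their empirical distribution. For large $N$ the empirical measure of the
trajectories is typically close to the law of a McKean--Vlasov process. This
paper concerns the exponential rate at which the probability of any other
behavior decays.

The classical result is due to Dawson and G\"artner \cite{DG}, who treat
nondegenerate noise and interaction in the drift. For additive noise and a
regular drift, the empirical measure is a continuous function of the empirical
measure of the noises, so that Sanov's theorem and the contraction principle
give a very short proof \cite{Tanaka,CDFM}. Budhiraja, Dupuis and Fischer
\cite{BDF} obtained the large deviation principle for continuous coefficients,
with a diffusion matrix that may be degenerate and may depend on both the state
and the measure. Fischer \cite{Fischer} expressed their rate function as a
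relative entropy, and Budhiraja and Conroy \cite{BC} adapted their method to
systems with a small common noise.

The proof in \cite{BDF} starts from a variational formula for functionals of
Brownian motion \cite{BD}. It leads to empirical measures of paths, relaxed
controls and noises, whose limits are \emph{random} probability measures. The
main work is to show that almost every realization of such a limit solves a
controlled McKean--Vlasov equation. This is done through a local martingale
problem with randomized stopping times.

Our observation is that random limits need never be identified. One can
condition the empirical measure to lie in a shrinking ball, at a price that is
only polynomial in $N$. Conditioning on an event $A$ adds to the noise a drift
of mean energy at most $-\log\Prb(A)$, so a polynomial price costs no energy per
particle in the limit. After conditioning, a uniformly chosen particle solves an
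ordinary It\^o equation whose measure argument tends to a constant, and it is
easy to pass to the limit in that equation. Applied to a rare event, this gives
the upper bound. Applied to the event that a controlled system misses its
target, it gives the law of large numbers behind the lower bound.

The ingredients have well-known sources. The relation between conditioning and
entropy is used by Csisz\'ar \cite{Csiszar}. The drift of a measure with finite
entropy is F\"ollmer's \cite{Follmer}, and our construction of it is that of
L\'eonard \cite{Leonard}. Mariani \cite[Section 3]{Mariani} reduces large
deviation bounds, in an abstract setting, to entropy estimates for laws
concentrating at a point. Following one particle when the empirical measure has
a deterministic limit is standard in propagation of chaos \cite{Sznitman}.
Lemma~\ref{lem:limit} is an elementary case of the stability theory of Kurtz
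and Protter \cite{KP}. The use of independent copies of a control in the lower
bound comes from \cite{BDF}. Our contribution is to combine these into a single
statement, Proposition~\ref{prop:tag}, from which both bounds follow.

Section~\ref{sec:model} describes the model, and Section~\ref{sec:LP} states
the assumptions and the theorem. Section~\ref{sec:aux} contains the conditioning
argument. The two bounds are proved in Sections~\ref{sec:upper}
and~\ref{sec:lower}. Section~\ref{sec:ext} compares the proof with earlier ones
and treats delay equations.

\section{The model}\label{sec:model}

Fix $T>0$ and put $\X=C([0,T],\R^d)$ and $\W=C([0,T],\R^{d_1})$, with the
uniform norm. Spaces $\PP(\cdot)$ of probability measures carry the weak
topology, and $\dist$ is a metric for $\PP(\X)$. For $m\in\PP(\X)$ we write
$m(t)$ for the marginal at time $t$. Given $b\colon\R^d\times\PP(\R^d)\to\R^d$,
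$\sigma\colon\R^d\times\PP(\R^d)\to\R^{d\times d_1}$ and points
$x^{i,N}\in\R^d$, the particle system is
\begin{equation}\label{eq:system}
\begin{gathered}
dX^{i}(t)=b(X^{i}(t),\mu^N(t))\,dt+\sigma(X^{i}(t),\mu^N(t))\,dW^i(t),\\
X^{i}(0)=x^{i,N},\quad 1\le i\le N,\qquad
\mu^N=\frac1N\sum_{i=1}^N\delta_{X^{i}}\in\PP(\X),
\end{gathered}
\end{equation}
where the $W^i$ are independent $d_1$-dimensional Wiener processes. The
dependence of particles, noises and controls on $N$ is suppressed.

Stochastic bases may change from one process to another. Filtrations are
augmented to satisfy the usual conditions whenever necessary, which preserves
the Wiener property.

The \emph{energy} of a continuous path $U$ in a Euclidean space is
\[
e(U)=\frac12\int_0^T|\dot U(t)|^2\,dt
\]
if $U$ is absolutely continuous with $U(0)=0$, and $e(U)=\infty$ otherwise. In
the uniform norm, $e$ has compact level sets and is therefore lower
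semicontinuous. An \emph{input} is a pair $(U,W)$ of continuous adapted
processes of the same dimension, where $W$ is a Wiener process for the
filtration and $\Mean e(U)<\infty$. Thus $\dot U$ is a control and $W$ is the
noise.

For $\varphi\in\X$ and $m\in\PP(\X)$, let $b[\varphi,m]$ be the function
$t\mapsto b(\varphi(t),m(t))$, and define $\sigma[\varphi,m]$ likewise. All
equations in this paper have the form
\begin{equation}\label{eq:E}
X(t)=X(0)+\int_0^t b[X,m](s)\,ds+\int_0^t\sigma[X,m](s)\,d(U+W)(s),
\qquad t\in[0,T].
\end{equation}
Here $(U,W)$ is a $d_1$-dimensional input, $X$ is continuous and adapted, and
$m$ is a $\PP(\X)$-valued random variable such that $(m(t))$ is adapted.

\begin{definition}
A triple $(X,U,W)$ is \emph{admissible} if it satisfies \eqref{eq:E} with
$m=\Law(X)$, and $X(0)$ has the law $\nu_0$ of assumption (A1) below.
\end{definition}

\section{Laplace principle}\label{sec:LP}

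The assumptions are those of \cite{BDF}.

\begin{enumerate}
\item[(A1)] $\frac1N\sum_{i=1}^N\delta_{x^{i,N}}\to\nu_0$ in $\PP(\R^d)$.
\item[(A2)] $b$ and $\sigma$ are continuous.
\item[(A3)] For every $N$, strong existence and uniqueness hold for
\eqref{eq:system}.
\end{enumerate}

Since $(t,m)\mapsto m(t)$ is continuous and $[0,T]$ is compact, (A2) implies
that
\begin{equation}\label{eq:cont}
(\varphi,m)\mapsto\bigl(b[\varphi,m],\sigma[\varphi,m]\bigr)
\quad\text{is continuous from }\X\times\PP(\X)\text{ to }L^2([0,T]).
\end{equation}
By (A3), the solution of \eqref{eq:system} is $h^N(W^1,\dots,W^N)$ for a Borel
map $h^N\colon\W^N\to\X^N$. For each $t$, $h^N(w)(t)$ agrees, almost everywhere
for Wiener measure, with a Borel function of $w|_{[0,t]}$
\cite[Section 5.3]{KS}. An \emph{$N$-particle input} is an $Nd_1$-dimensional
input $(\bU,\bW)=(U^i,W^i)_{i\le N}$. As in \cite[Section 3]{BDF}, the
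corresponding \emph{controlled system} is
\begin{equation}\label{eq:controlled}
(\bar X^1,\dots,\bar X^N)=h^N(\bU+\bW),\qquad
\bar\mu^N=\frac1N\sum_{i=1}^N\delta_{\bar X^i}.
\end{equation}
Lemma~\ref{lem:criterion} confirms that it solves \eqref{eq:system} with
$U^i+W^i$ in place of $W^i$.

The next assumption refers to \emph{relaxed controls}. These are adapted random
measures $\rho(dy\,dt)=\rho_t(dy)\,dt$ on $\R^{d_1}\times[0,T]$ with finite
first moment, each $\rho_t$ being a probability measure. A \emph{relaxed
solution} is a triple $(X,\rho,W)$ that satisfies \eqref{eq:E} with $m=\Law(X)$
and
\begin{equation}\label{eq:bary}
U(t)=\int_0^t\!\int_{\R^{d_1}} y\,\rho_s(dy)\,ds,
\end{equation}
where for this purpose $U$ need not have finite energy.

\begin{enumerate}
\item[(A4)] The law of a relaxed solution is determined by $\Law(X(0))$ and
$\Law(\rho,W)$.
\item[(A5)] For every sequence of $N$-particle inputs, on arbitrary stochastic
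bases, with $\sup_N\frac1N\Mean e(\bU)<\infty$, the random measures $\bar\mu^N$
are tight.
\end{enumerate}

Assumption (A5) also applies along subsequences, as one can take $\bU=0$ for the
omitted values of $N$. In place of (A4) we only need the following.

\begin{enumerate}
\item[(A4$^\circ$)] For an admissible triple, $\Law(X(0),U,W)$ determines
$\Law(X)$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 3.1]{BDF}}]\label{thm:main}
Assume {\rm(A1)--(A5)}, or more generally {\rm(A1)--(A3)}, {\rm(A4$^\circ$)} and
{\rm(A5)}. For $\theta\in\PP(\X)$ let
\begin{equation}\label{eq:rate}
I(\theta)=\inf\Mean\biggl[\frac12\int_{\R^{d_1}\times[0,T]}|y|^2\,
\rho(dy\,dt)\biggr],
\end{equation}
the infimum being over relaxed solutions with $X(0)\sim\nu_0$ and
$\Law(X)=\theta$, with $\inf\varnothing=\infty$. Then $I$ has compact level
sets, and for every bounded continuous $F\colon\PP(\X)\to\R$,
\begin{equation}\label{eq:laplace}
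\lim_{N\to\infty}-\frac1N\log\Mean\bigl[e^{-NF(\mu^N)}\bigr]
=\inf_{\theta\in\PP(\X)}\{F(\theta)+I(\theta)\}.
\end{equation}
\end{theorem}

\begin{remark}
Relaxed controls can be discarded at once. By Jensen's inequality, the process
\eqref{eq:bary} satisfies $e(U)\le\frac12\int|y|^2\,d\rho$. Conversely, an
admissible triple gives a relaxed solution with $\rho_t=\delta_{\dot U(t)}$, and
then equality holds. Hence
\begin{equation}\label{eq:rate2}
I(\theta)=\inf\{\Mean e(U):(X,U,W)\text{ admissible},\ \Law(X)=\theta\}.
\end{equation}
This particular $\rho$ is a Borel function of $U$, so (A4) implies
(A4$^\circ$).
\end{remark}

The theorem follows from three statements:
\begin{gather}
\limsup_{N\to\infty}\frac1N\log\Prb(\mu^N\in\CC)\le-\inf_{\CC}I
\quad\text{for closed }\CC\subset\PP(\X),\label{eq:upper}\\
\liminf_{N\to\infty}\frac1N\log\Prb(\mu^N\in G)\ge-\inf_{G}I
\quad\text{for open }G\subset\PP(\X),\label{eq:lower}\\
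\{I\le M\}\text{ is compact for every }M<\infty.\label{eq:good}
\end{gather}
Indeed, on a Polish space these three imply \eqref{eq:laplace} by Varadhan's
lemma \cite[Theorem 1.2.1]{DE}. We prove \eqref{eq:upper} in
Section~\ref{sec:upper} and the other two in Section~\ref{sec:lower}.

\section{Auxiliary constructions}\label{sec:aux}

\subsection{Changes of measure}
For an event $A$ of positive probability, $\Prb_A$ denotes $\Prb(\,\cdot\mid A)$
and $\Mean_A$ the corresponding expectation.

\begin{lemma}\label{lem:girsanov}
Let $W$ be a Wiener process of any finite dimension, with law $\gamma$.
\begin{enumerate}
\item[(a)] Let $(U,W)$ be an input and $a=\Mean e(U)$. If $\Gamma$ is a Borel
set with $q=\Prb(U+W\in\Gamma)>0$, then
\[
\gamma(\Gamma)\ge q\exp\bigl(-(a+\sqrt{2a})/q\bigr).
\]
In particular, $\Law(U+W)\ll\gamma$.
\item[(b)] If $\Prb(A)>0$, there is a continuous adapted process $V$ such that
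$W-V$ is a Wiener process under $\Prb_A$ and $\Mean_Ae(V)\le-\log\Prb(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $L=\int_0^T\dot U\cdot dW+e(U)$, so that $\Mean|L|\le\sqrt{2a}+a$. Let
$U_k$ be $U$ stopped when its energy reaches $k$, and define $L_k$ accordingly.
Girsanov's theorem gives $\gamma(\Gamma)=\Mean[e^{-L_k}\one_\Gamma(U_k+W)]$.
Almost surely $(U_k,L_k)=(U,L)$ for large $k$. By Fatou's lemma and Jensen's
inequality,
\[
\gamma(\Gamma)\ge\Mean[e^{-L}\one_\Gamma(U+W)]\ge q\,e^{-\Mean|L|/q}.
\]

(b) Put $H=-\log\Prb(A)$. For bounded predictable step processes $\phi$, set
$\ell(\phi)=\Mean_A\int_0^T\phi\cdot dW$ and
$\|\phi\|^2=\Mean_A\int_0^T|\phi|^2dt$. By Jensen's inequality,
\[
\exp\bigl(\ell(\phi)-\tfrac12\|\phi\|^2\bigr)
\le\frac1{\Prb(A)}\,\Mean\exp\Bigl(\int_0^T\phi\cdot dW
-\tfrac12\int_0^T|\phi|^2dt\Bigr)=e^{H}.
\]
Replacing $\phi$ by $\lambda\phi$ and optimizing over $\lambda\in\R$ gives
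$\ell(\phi)^2\le2H\|\phi\|^2$. The Riesz representation theorem provides a
predictable $v$ with $\|v\|^2\le2H$ and
$\ell(\phi)=\Mean_A\int_0^T\phi\cdot v\,dt$ for all such $\phi$. With
$V=\int_0^\cdot v\,dt$, this identity says that $W-V$ is a $\Prb_A$-martingale.
It is continuous and, as $\Prb_A\ll\Prb$, has the same quadratic covariations as
$W$. By L\'evy's characterization it is a Wiener process.
\end{proof}

\subsection{Limits of a single equation}
Divide $[0,T]$ into $k$ equal intervals. For $f\in L^2([0,T])$, let $\Pi_kf$
vanish on the first interval, and on each later interval let it equal the mean
of $f$ over the preceding one. The $\Pi_k$ are linear contractions of $L^2$, and
$\Pi_kf\to f$ in $L^2$ for continuous $f$. Hence $\Pi_kf\to f$ for all
$f\in L^2$, uniformly on compact sets. For fixed $t$ define
\[
D_k(\varphi,m,y)=\varphi(t)-\varphi(0)-\int_0^tb[\varphi,m]\,ds
-\int_0^t\Pi_k\sigma[\varphi,m]\,dy .
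\]
The last integral is a finite sum, so by \eqref{eq:cont} the function $D_k$ is
continuous on $\X\times\PP(\X)\times\W$.

Let $X,m,U,W$ be as described after \eqref{eq:E}, without assuming that the
equation holds. Write $S=\sigma[X,m]$, and let $D$ be the left side of
\eqref{eq:E} minus the right side. Then for every $\delta>0$,
\begin{equation}\label{eq:estimate}
\Mean\bigl[\,|D_k(X,m,U+W)-D|\wedge1\bigr]
\le\Prb\bigl(\|S-\Pi_kS\|_{L^2}>\delta\bigr)
+\delta\bigl(1+\sqrt{2\Mean e(U)}\bigr).
\end{equation}
To see this, note that $D_k-D=\int_0^t(S-\Pi_kS)\,d(U+W)$, and stop the
integrand when its accumulated $L^2$ norm exceeds $\delta$. This changes nothing
outside the event in \eqref{eq:estimate}. After stopping, the $dW$ integral has
$L^1$ norm at most $\delta$ by It\^o's isometry. The $dU$ integral has $L^1$
norm at most $\delta\sqrt{2\Mean e(U)}$ by the Cauchy--Schwarz inequality.

\begin{lemma}\label{lem:criterion}
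Equation \eqref{eq:E} holds if and only if $D_k(X,m,U+W)\to0$ in probability for
every $t$. In a controlled system, $\bar X^i(0)=x^{i,N}$ and
$(\bar X^i,\bar\mu^N,U^i,W^i)$ satisfies \eqref{eq:E} for every $i$.
\end{lemma}

\begin{proof}
By \eqref{eq:estimate}, $D_k\to D$ in probability, which is the first claim.
When $\bU=0$, the second claim is \eqref{eq:system}. The initial conditions, the
nonanticipativity of $h^N$ and the convergence $D_k\to0$ in probability all
survive an absolutely continuous change of the law of $\bU+\bW$. So the general
case follows from Lemma~\ref{lem:girsanov}(a).
\end{proof}

\begin{lemma}\label{lem:limit}
Let $(X_n,m_n,U_n,W_n)$ satisfy \eqref{eq:E}, with
$M=\sup_n\Mean e(U_n)<\infty$. Suppose that $\Law(X_n)\to\theta$ and
$m_n\to\theta$ in probability, where $\theta\in\PP(\X)$ and $\theta(0)=\nu_0$.
Then a subsequence of $(X_n,U_n,W_n)$ converges in law to an admissible triple
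$(X,U,W)$, with $\Law(X)=\theta$ and $\Mean e(U)\le\limsup_n\Mean e(U_n)$.
\end{lemma}

\begin{proof}
The $U_n$ are tight because $e$ has compact level sets. So along a subsequence
$(X_n,m_n,U_n,W_n)$ converges in law to some $(X,\theta,U,W)$. The energy bound
follows from lower semicontinuity. The increments of $W_n$ after time $s$ are
independent of $(X_n,U_n,W_n)|_{[0,s]}$, and independence passes to weak limits.
Thus $W$ is a Wiener process for the filtration generated by $(X,U,W)$.

By \eqref{eq:cont}, the random elements $S_n=\sigma[X_n,m_n]$ of $L^2$ converge
in law, hence are tight. The continuity of $D_k$ and \eqref{eq:estimate} give
\begin{align*}
\Mean\bigl[\,|D_k(X,\theta,U+W)|\wedge1\bigr]
&=\lim_n\Mean\bigl[\,|D_k(X_n,m_n,U_n+W_n)|\wedge1\bigr]\\
&\le\sup_n\Prb\bigl(\|S_n-\Pi_kS_n\|_{L^2}>\delta\bigr)+\delta(1+\sqrt{2M}).
\end{align*}
By tightness, the supremum tends to $0$ as $k\to\infty$. Since $\delta$ is
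arbitrary, Lemma~\ref{lem:criterion} shows that $(X,\theta,U,W)$ satisfies
\eqref{eq:E}.
\end{proof}

\subsection{The tagged particle}
Given a controlled $N$-particle system, let $J$ be uniform on $\{1,\dots,N\}$
and independent of everything else. We add $J$ to the initial $\sigma$-field.

\begin{proposition}\label{prop:tag}
For $N$ in an infinite set, let a controlled $N$-particle system and an event
$E_N$ be given. Suppose that there are a closed set $\CC\subset\PP(\X)$ and
finite constants $M,\alpha$ such that
\[
\bar\mu^N\in\CC\ \text{ and }\ e(\bU)\le MN\ \text{ on }E_N,
\qquad-\frac1N\log\Prb(E_N)\to\alpha.
\]
Then, along a subsequence, there are events $A_N$ and processes
$\bV=(V^i)_{i\le N}$ such that:
\begin{enumerate}
\item[(i)] $\Prb(A_N)\ge N^{-1/2}\,\Prb(E_N)$ and
$\limsup_N\Mean_{A_N}e(V^J)\le\alpha$;
\item[(ii)] under $\Prb_{A_N}$, the triple $(\bar X^J,\,U^J+V^J,\,W^J-V^J)$
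converges in law to an admissible triple $(X',U',W')$ with $\Law(X')\in\CC$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A\subset E_N$ have positive probability, and let $\bV$ be given by
Lemma~\ref{lem:girsanov}(b). Under $\Prb_A$, the pair $(\bU+\bV,\bW-\bV)$ is an
$N$-particle input with
\begin{equation}\label{eq:cost}
\Mean_Ae(\bV)\le-\log\Prb(A),\qquad
\Mean_Ae(\bU+\bV)\le2MN-2\log\Prb(A).
\end{equation}
Its two components still add up to $\bU+\bW$. By \eqref{eq:controlled}, its
controlled system therefore consists of the same paths $\bar X^i$. We use this
twice.

First take $A=E_N$. By \eqref{eq:cost} and (A5), the laws of $\bar\mu^N$ under
$\Prb_{E_N}$ are tight. Pass to a convergent subsequence and choose $\theta$ in
the support of the limit. Then $\theta\in\CC$, because $\CC$ is closed, and
\[
\liminf_N\Prb_{E_N}\bigl(\dist(\bar\mu^N,\theta)<r\bigr)>0
\quad\text{for every }r>0.
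\]
Hence, if $r_N\to0$ slowly enough, the events
\[
A_N=E_N\cap\{\dist(\bar\mu^N,\theta)<r_N\}
\]
satisfy $\Prb(A_N)\ge N^{-1/2}\Prb(E_N)$ for large $N$.

Now take $A=A_N$, with the corresponding $\bV$. Since
$\Mean_{A_N}e(V^J)=\frac1N\Mean_{A_N}e(\bV)$, \eqref{eq:cost} gives (i). In the
same way it shows that $\Mean_{A_N}e(U^J+V^J)$ is bounded. Under $\Prb_{A_N}$,
the process $W^J-V^J$ is a Wiener process, and by Lemma~\ref{lem:criterion} the
quadruple $(\bar X^J,\bar\mu^N,U^J+V^J,W^J-V^J)$ satisfies \eqref{eq:E}.
Moreover $\bar\mu^N\to\theta$ uniformly on $A_N$. It follows that the law of
$\bar X^J$, which is $\Mean_{A_N}\bar\mu^N$, also tends to $\theta$, and that
$\theta(0)=\nu_0$ by (A1). Lemma~\ref{lem:limit} gives (ii).
\end{proof}

\section{Large deviation upper bound}\label{sec:upper}

Let $\CC$ be closed and put $\alpha=\liminf_N-\frac1N\log\Prb(\mu^N\in\CC)$. We
may assume $\alpha<\infty$. Along a subsequence attaining this limit, apply
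Proposition~\ref{prop:tag} with $\bU=0$ and $E_N=\{\mu^N\in\CC\}$. We obtain an
admissible triple $(X',U',W')$ with $\Law(X')\in\CC$, in which $U'$ is the limit
in law of $V^J$. By (i) and lower semicontinuity, $\Mean e(U')\le\alpha$. Thus
$\inf_\CC I\le\alpha$ by \eqref{eq:rate2}, which is \eqref{eq:upper}.

\section{Large deviation lower bound}\label{sec:lower}

\begin{lemma}\label{lem:recovery}
Let $(X,U,W)$ be admissible, with $\theta=\Law(X)$ and $c=\Mean e(U)$. There are
$N$-particle inputs with $\Mean e(\bU)=cN$ for which $\bar\mu^N\to\theta$ in
probability.
\end{lemma}

\begin{proof}
We first match the initial points. By (A1) and Skorokhod's representation
theorem, we can couple a uniform index $\kappa_N\in\{1,\dots,N\}$ with a
variable $\xi\sim\nu_0$ so that $x^{\kappa_N,N}-\xi\to0$ in probability. Add an
independent uniform variable to $\FF_0$, and use it to realize this coupling
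with $\xi=X(0)$ and $\kappa_N$ being $\FF_0$-measurable. Then $W$ remains a
Wiener process under each measure $\Prb(\,\cdot\mid\kappa_N=i)$.

Form the product of these $N$ stochastic bases, and let $(U^i,W^i)$ be the copy
of $(U,W)$ on the $i$th factor. This is an $N$-particle input, and
$\Mean e(\bU)=\sum_i\Mean[e(U)\mid\kappa_N=i]=cN$. For bounded continuous $f$ on
$\R^d\times\W\times\W$, the average $f_N=\frac1N\sum_if(x^{i,N},U^i,W^i)$ has
independent terms, and
\begin{equation}\label{eq:lln}
\Mean f_N=\Mean f(x^{\kappa_N,N},U,W)\to\Mean f(X(0),U,W),\qquad
\Var f_N\le\|f\|_\infty^2/N .
\end{equation}

Suppose that $\bar\mu^N$ does not tend to $\theta$ in probability. Then there
are a closed set $\CC$ not containing $\theta$ and a number $\delta>0$ such that
$\Prb(\bar\mu^N\in\CC)\ge2\delta$ for infinitely many $N$. For these $N$,
Markov's inequality shows that
\[
E_N=\{\bar\mu^N\in\CC,\ e(\bU)\le cN/\delta\}
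\]
has probability at least $\delta$. Apply Proposition~\ref{prop:tag} with
$\alpha=0$. By (i), $V^J\to0$ uniformly on $[0,T]$, in $\Prb_{A_N}$-probability.
So (ii) gives
\[
\Mean_{A_N}f_N=\Mean_{A_N}f(\bar X^J(0),U^J,W^J)\to\Mean f(X'(0),U',W').
\]
On the other hand, by the Cauchy--Schwarz inequality, (i) and \eqref{eq:lln},
\[
|\Mean_{A_N}f_N-\Mean f_N|^2\le\frac{\Var f_N}{\Prb(A_N)}
\le\frac{\|f\|_\infty^2}{\delta\sqrt N}\to0 .
\]
Hence $(X'(0),U',W')$ and $(X(0),U,W)$ have the same law. By (A4$^\circ$),
$\theta=\Law(X')\in\CC$, a contradiction.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lower}]
Let $G$ be open, and let $(X,U,W)$ be admissible with $\Law(X)\in G$ and
$c=\Mean e(U)$. For the inputs of Lemma~\ref{lem:recovery},
$q_N=\Prb(\bar\mu^N\in G)\to1$. Apply Lemma~\ref{lem:girsanov}(a) to the set of
$w\in\W^N$ for which the empirical measure of $h^N(w)$ lies in $G$. It gives
\[
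\frac1N\log\Prb(\mu^N\in G)\ge\frac{\log q_N}N
-\frac{c+\sqrt{2c/N}}{q_N}\longrightarrow-c .
\]
Optimizing over the triple proves \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:good}]
Let $I(\theta_n)\le M$ for all $n$. Choose admissible triples $(X_n,U_n,W_n)$
with $\Law(X_n)=\theta_n$ and $\Mean e(U_n)\le M+1/n$. By
Lemma~\ref{lem:recovery}, there are $N_1<N_2<\cdots$ and $N_n$-particle inputs
with $\Mean e(\bU)\le(M+1)N_n$ and
\[
\Prb\bigl(\dist(\bar\mu^{N_n},\theta_n)<1/n\bigr)>1/2 .
\]
By (A5), some compact set $K$ satisfies $\Prb(\bar\mu^{N_n}\in K)>1/2$ for all
$n$. The two events intersect, so $\dist(\theta_n,K)<1/n$, and a subsequence of
$(\theta_n)$ converges to some $\theta$. Lemma~\ref{lem:limit} with
$m_n=\theta_n$ gives $I(\theta)\le M$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Remarks and extensions}\label{sec:ext}

\subsection{Comparison with existing results}
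The proof in \cite{BDF} uses a variational representation, tightness of random
measures on a space of relaxed controls, and an almost sure identification of
their limits by a martingale problem on an extended space. These steps are
replaced here by Lemma~\ref{lem:girsanov}, the estimate \eqref{eq:estimate} and
the choice of a point in the support of a measure. Every limit that we identify
is the law of one It\^o process. Unlike the contraction arguments of
\cite{Tanaka,CDFM}, the proof needs no continuity of the map from noise to
solution, and no such continuity is available under (A1)--(A5).

Assumption (A4$^\circ$) is strictly weaker than (A4), because a control may
depend on the initial state. For example, take $d=d_1=1$, $b=0$, $\sigma=1$, and
let $\nu_0$ be uniform on $\{-1,1\}$. The controls $U(t)=tX(0)$ and
$U(t)=-tX(0)$ give the same law of $(U,W)$ but different laws of $X$. So (A4),
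read literally, fails even for independent Brownian particles, while
(A4$^\circ$) plainly holds. The index $\kappa_N$ in Lemma~\ref{lem:recovery}
serves only to preserve the dependence of the control on the initial state. We
claim no novelty for this form of the uniqueness condition; compare
\cite[Section 3.2]{BC}. Uniqueness for the limit equation was not used in the
upper bound.

\subsection{Processes with delay}
Let $b$ and $\sigma$ now be progressive functionals on
$[0,T]\times\X\times\PP(\R^d)$. Put $b[\varphi,m](t)=b(t,\varphi,m(t))$ and
similarly for $\sigma$. In \eqref{eq:system}, use the coefficients
$b[X^i,\mu^N]$ and $\sigma[X^i,\mu^N]$. Replace (A2) by:

\begin{enumerate}
\item[(A2$'$)] $b(t,\cdot,\cdot)$ and $\sigma(t,\cdot,\cdot)$ are continuous for
each $t$, and $b,\sigma$ are bounded on $[0,T]\times B\times P$ whenever
$B\subset\X$ is bounded and $P\subset\PP(\R^d)$ is compact.
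\end{enumerate}

\begin{theorem}[{cf.\ \cite[Theorem 7.1]{BDF}}]
Theorem~\ref{thm:main} holds for the system with delay, with {\rm(A2$'$)} in
place of {\rm(A2)} and the other assumptions read for the new equations.
\end{theorem}

\begin{proof}
If $(\varphi_n,m_n)\to(\varphi,m)$, then $\{\varphi_n\}$ is bounded and
$\{m_n(t):n\ge1,\ t\le T\}$ is relatively compact. So \eqref{eq:cont} follows
from (A2$'$) by dominated convergence. The proof of Theorem~\ref{thm:main} used
(A2) only through \eqref{eq:cont}, and it applies without change.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} M. Bou\'e and P. Dupuis, A variational representation for certain
functionals of Brownian motion, \emph{Ann. Probab.} \textbf{26} (1998),
1641--1659.

\bibitem{BC} A. Budhiraja and M. Conroy, Empirical measure and small noise
asymptotics under large deviation scaling for interacting diffusions,
\emph{J. Theoret. Probab.} \textbf{35} (2022); arXiv:1907.07276.

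\bibitem{BDF} A. Budhiraja, P. Dupuis and M. Fischer, Large deviation properties
of weakly interacting processes via weak convergence methods, \emph{Ann.
Probab.} \textbf{40} (2012), 74--102.

\bibitem{CDFM} M. Coghi, J.-D. Deuschel, P. K. Friz and M. Maurelli, Pathwise
McKean--Vlasov theory with additive noise, \emph{Ann. Appl. Probab.}
\textbf{30} (2020); arXiv:1812.11773.

\bibitem{Csiszar} I. Csisz\'ar, Sanov property, generalized $I$-projection and a
conditional limit theorem, \emph{Ann. Probab.} \textbf{12} (1984), 768--793.

\bibitem{DG} D. A. Dawson and J. G\"artner, Large deviations from the
McKean--Vlasov limit for weakly interacting diffusions, \emph{Stochastics}
\textbf{20} (1987), 247--308.

\bibitem{DE} P. Dupuis and R. S. Ellis, \emph{A Weak Convergence Approach to the
Theory of Large Deviations}, Wiley, 1997.

\bibitem{Fischer} M. Fischer, On the form of the large deviation rate function
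for the empirical measures of weakly interacting systems, \emph{Bernoulli}
\textbf{20} (2014), 1765--1801.

\bibitem{Follmer} H. F\"ollmer, An entropy approach to the time reversal of
diffusion processes, in \emph{Stochastic Differential Systems}, Lecture Notes in
Control and Inform. Sci. 69, Springer, 1985, 156--163.

\bibitem{KS} I. Karatzas and S. E. Shreve, \emph{Brownian Motion and Stochastic
Calculus}, 2nd ed., Springer, 1991.

\bibitem{KP} T. G. Kurtz and P. Protter, Weak limit theorems for stochastic
integrals and stochastic differential equations, \emph{Ann. Probab.}
\textbf{19} (1991), 1035--1070.

\bibitem{Leonard} C. L\'eonard, Girsanov theory under a finite entropy
condition, in \emph{S\'eminaire de Probabilit\'es XLIV}, Lecture Notes in Math.
2046, Springer, 2012; arXiv:1101.3958.

\bibitem{Mariani} M. Mariani, A $\Gamma$-convergence approach to large
deviations, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} \textbf{18} (2018);
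arXiv:1204.0640.

\bibitem{Sznitman} A.-S. Sznitman, Topics in propagation of chaos, in
\emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in
Math. 1464, Springer, 1991, 165--251.

\bibitem{Tanaka} H. Tanaka, Limit theorems for certain diffusion processes with
interaction, in \emph{Stochastic Analysis (Katata/Kyoto, 1982)}, North-Holland,
1984, 469--488.

\end{thebibliography}

\end{document}
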